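\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rb}{\overset{\mathrm{rb}}{\longrightarrow}}
\newcommand{\prb}[1]{\mathrm{p}^{\mathrm{rb}}_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{Anti-Ramsey thresholds of amalgamated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\oplus H$ be obtained by gluing two graphs along an edge. Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota gave an upper bound on the threshold at which every proper edge-coloring of $G(n,p)$ has a rainbow $F\oplus H$. We prove a bound that needs no balancedness assumption and is smaller by a power of $n$ in every case covered by their theorem. Our bound is the true threshold when $F$ is $2$-balanced and $H$ has large girth, provided that the relevant density stays below $m_2(F)$ and away from the integers. When $F$ is a triangle, it is the threshold for every $H$ with $1<m_2(H)<2$, unless that density lies in a fixed nowhere dense set. We also show that infinitely many exceptions occur.
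\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-colored graph is \emph{rainbow} if its edges have distinct colors, and $G\rb H$ means that a rainbow copy of $H$ appears in each proper edge-coloring of $G$. R\"odl and Tuza~\cite{RT} were the first to consider this property in random graphs. We denote its threshold in $G(n,p)$ by $\prb{H}$. As usual, put
\[
m(H)=\max_{\emptyset\ne X\subseteq H}\frac{e(X)}{v(X)},\qquad
d_2(X)=\frac{e(X)-1}{v(X)-2},\qquad
m_2(H)=\max_{X\subseteq H,\ v(X)\ge3}d_2(X),
\]
and call $H$ \emph{$2$-balanced} if $m_2(H)=d_2(H)$.

Kohayakawa, Konstadinidis and Mota~\cite{KKM14} showed that $\prb H=O(n^{-1/m_2(H)})$. Matching lower bounds are known for cycles and cliques on at least five vertices~\cite{NPSS,BCMP,KMPS}, for certain sparse graphs, by Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM}, and whenever $m_2(H)\ge19$, by Kuperwasser~\cite{Ku}. The threshold is smaller for $K_3$, $C_4$ and $K_4$, and forests form a separate case~\cite{CKMM}. Barros, Cavalar, Mota and Parczyk~\cite{BCMP} raised the problem of finding the threshold for a large family of graphs in which it is not given by the $2$-density.

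Natural candidates come from amalgamation. A \emph{$2$-labeling} of a graph gives the labels $1$ and $2$ to the ends of one edge. Gluing two $2$-labeled graphs $F$ and $H$ along their labeled edges, respecting the labels, produces the graph $F\oplus H$. Extending the case $F=K_3$ from~\cite{KKM18}, Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota~\cite{A} proved that if $1<m_2(H)<m_2(F)$ and $S\rb F$ for a $2$-balanced graph $S$, then
\begin{equation}\label{eq:old}
\prb{F\oplus H}=O\big(n^{-\beta(H,S)}\big),\qquad\text{where }\ \beta(H,S)=\frac{v(S)-2+1/m_2(H)}{e(S)}.
\end{equation}
To our knowledge this bound has not been improved since. We show that it is never tight. Define
\[
\rho(S,H)=\max\Big\{m(S),\ \max_X d_2(X)\Big\},
\]
where the inner maximum runs over all $2$-labelings of $S$ and all subgraphs $X\subseteq S\oplus H$ that have minimum degree at least $2$ and are not contained in $S$. If $H$ has a cycle, then $\rho(S,H)\ge m_2(H)>1$, because a subgraph attaining $m_2(H)$ has minimum degree at least $2$.

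\begin{thm}\label{thm:upper}
Let $F$ and $H$ be $2$-labeled graphs, where $H$ contains a cycle, and let $S$ be any graph with $S\rb F$. Then
\[
\lim_{n\to\infty}\mathbb P\big[G(n,p)\rb F\oplus H\big]=1\quad\text{if } p\gg n^{-1/\rho(S,H)}.
\]
Moreover, $1/\rho(S,H)>\beta(H,S)$ whenever the hypotheses of~\eqref{eq:old} hold.
\end{thm}

For example, $\prb{K_3\oplus C_\ell}=O(n^{-(\ell-1)/(\ell+1)})$, whereas $\beta(C_\ell,K_3)<2/3$ for every $\ell$.

One would like the best choice of $S$ to give the threshold. Put
\[
\rho^*(F,H)=\inf\{\rho(S,H): S\rb F\}.
\]
If $F$ is $2$-balanced and $\rho^*(F,H)<m_2(F)$, the infimum is attained (see Section~\ref{sec:comp}). In this situation we call a graph $H$ with a cycle \emph{exceptional for $F$} if $n^{-1/\rho^*(F,H)}$ is not a threshold for $G(n,p)\rb F\oplus H$. The next theorem says that exceptions are rare.

\begin{thm}\label{thm:lower}
Let $F$ be a $2$-balanced $2$-labeled graph and let $I\subset(1,m_2(F))$ be a closed interval containing no integer. There are a constant $g_0$ and, for each $\Delta$, a finite set $E_\Delta$ such that
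\[
\prb{F\oplus H}=\Theta\big(n^{-1/\rho^*(F,H)}\big)
\]
for every $2$-labeled graph $H$ that contains a cycle, has $\rho^*(F,H)\in I$, and satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $H$ has girth at least $g_0$;
\item $H$ has maximum degree at most $\Delta$ and $\rho^*(F,H)\notin E_\Delta$.
\end{enumerate}
\end{thm}

The application in~\cite{A} is to the book $B_t$, made of $t$ triangles on a common edge, and to graphs $H$ with $1<m_2(H)<2$. All these graphs satisfy $\rho^*(B_t,H)<2$. Here we can dispense with girth and degree conditions.

\begin{thm}\label{thm:books}
Let $\mathcal E_t$ be the set of values $\rho^*(B_t,H)$ taken by the graphs $H$ that are exceptional for $B_t$.
\begin{enumerate}[label=(\alph*)]
\item $\mathcal E_t$ has no accumulation point in $\big(2-\frac2{3t},2\big)$.
\item $\mathcal E_1$ has no irrational accumulation point. In particular, it is nowhere dense.
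\item $\mathcal E_1$ contains $2-1/k$ for every integer $k\ge3$.
\end{enumerate}
\end{thm}

By (c), the formula is not valid for all $H$. Note that $\rho^*(K_3,H)$ is simply the largest value of $d_2(X)$ over the subgraphs $X\subseteq K_3\oplus H$ of minimum degree at least $2$ other than the attached triangle. Here is an explicit case, in which the exponent $\beta(H,K_3)$ of~\eqref{eq:old} is below $5/9$.

\begin{cor}\label{cor:cubic}
If $k$ is large and $H$ is a cyclically $5$-edge-connected cubic graph on $k$ vertices, then $\prb{K_3\oplus H}=\Theta\big(n^{-(2k-2)/(3k+2)}\big)$.
\end{cor}

We do not determine the exceptional sets completely, nor the thresholds of exceptional graphs. In particular, we leave open whether $C_\ell$ is exceptional for $K_3$ when $\ell\ge5$.

Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:tools} collects tools. Sections~\ref{sec:sep} and~\ref{sec:upper} lead to Theorem~\ref{thm:upper}, and Sections~\ref{sec:tiles} and~\ref{sec:lower} to Theorem~\ref{thm:lower}. Books are treated in Section~\ref{sec:books}.

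\section{Overview of the proofs}\label{sec:overview}

As in~\cite{A}, we extend a copy of $S$ by a copy of $H$ that uses new colors. In~\cite{A} all edges of $H$ are embedded at the density of the edges lying in copies of $S$, which is much smaller than $p$. We avoid this loss by counting. We show that, in every proper coloring, two given edges of $S\oplus H$ that are not both in $S$ receive different colors in almost all copies.

By the Cauchy--Schwarz inequality, frequent color coincidences in a graph force frequent coincidences in two copies of it glued along a suitable subgraph. Repeating this produces a long chain with almost independent ends, and finally two adjacent edges of the same color. Such reflection arguments appear in work of Conlon and Lee~\cite{CL} and, for rainbow Tur\'an problems, of Janzer~\cite{J} and Janzer and Sudakov~\cite{JS}. To reach the exact order of magnitude we must also delete one edge. For this we give the colors random signs, a variant of the random partition of colors in~\cite{KKM14}.

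Below the threshold, the copies of $F$ form small components. We color each of them without a rainbow $F$ if possible. It remains to spoil the copies of a critical subgraph $R\subseteq H$ attached to the other components. A growth argument in the style of~\cite{NPSS} shows that these copies form sparse clusters. We then follow an idea of Kuperwasser~\cite{Ku}: find a subgraph of bounded degree that contains many edges of each copy, and use few colors on it. The new difficulty is that edges close to the labeled edge can belong to many clusters, so we cannot use them.

\section{Tool box}\label{sec:tools}

Fix $\alpha\in(0,1)$ and put $\theta=1-\alpha$. For a graph $X$ let
\[
\delta(X)=v(X)-\alpha e(X).
\]
Subgraphs need not be induced, and we regard an edge as a subgraph on two vertices. We often use the identity
\begin{equation}\label{eq:mod}
\delta(X\cup Y)+\delta(X\cap Y)=\delta(X)+\delta(Y).
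\end{equation}
An edge has $\delta=2-\alpha$, and deleting a vertex of degree at most one lowers $\delta$. Also, $d_2(X)\le1/\alpha$ if and only if $\delta(X)\ge2-\alpha$.

The following notions go back to Shelah and Spencer~\cite{SS}. A subgraph $A\subseteq J$ is \emph{closed} in $J$ if $\delta(X)\ge\delta(A)$ whenever $A\subseteq X\subseteq J$. By~\eqref{eq:mod}, this means that $\delta(Y)\ge\delta(Y\cap A)$ for all $Y\subseteq J$. It is \emph{strictly closed} if, in addition, equality forces $Y\subseteq A$. For an edge $f$, let $d(f)$ be the minimum of $\delta$ over the subgraphs containing $f$. We call the minimizers \emph{hulls} of $f$.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Closed subgraphs are induced. Closedness is transitive and is preserved by intersections.
\item If $J_1\cap J_2$ is closed in $J_2$, then $J_1$ is closed in $J_1\cup J_2$.
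\item Hulls are closed. The union $\cl(f)$ of all hulls of $f$ is a strictly closed hull.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding an edge between two existing vertices lowers $\delta$, and the rest of (a) follows by applying the second form of the definition twice. For (b), use $\delta(Y)-\delta(Y\cap J_1)=\delta(Y\cap J_2)-\delta(Y\cap J_1\cap J_2)$. For (c), note that by~\eqref{eq:mod} the union of two hulls is a hull.
\end{proof}

Write $\Phi(X)=n^{v(X)}p^{e(X)}$. An \emph{embedding} is an injective homomorphism into $G=G(n,p)$. Two embeddings of $J$ that agree on $A$ \emph{overlap} if their images share a vertex outside the image of $A$.

\begin{lemma}\label{lem:pairs}
Let $p\gg n^{-\alpha}$ and let $A$ be closed in $J$. Among the ordered pairs of embeddings of $J$ that agree on $A$, the expected number that do not overlap is $(1+o(1))\Phi(J)^2/\Phi(A)$, and the expected number that overlap is $o(\Phi(J)^2/\Phi(A))$.
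\end{lemma}

\begin{proof}
The first count is immediate, as $A$ is induced. The pairs whose images intersect in the image of a given $X\supsetneq A$ contribute $O(\Phi(J)^2/\Phi(X))$, and
\[
\Phi(X)/\Phi(A)=n^{\delta(X)-\delta(A)}(pn^\alpha)^{e(X)-e(A)}\to\infty.\qedhere
\]
\end{proof}

Our last tool is a standard maximal inequality (see~\cite{BLM}).

\begin{lemma}\label{lem:max}
Let $(\xi_z)$ be finitely many independent Bernoulli variables of mean $p$. Let $\mathcal W$ be a nonempty set of at most $2^M$ real vectors $w$, each satisfying $|w_z|\le W_z$ for all $z$. Then
\[
\E\max_{w\in\mathcal W}\sum_z w_z(\xi_z-p)\le3\Big(Mp\sum_zW_z^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most $2\,\E\max_w\sum_z\epsilon_z\xi_zw_z$, with independent uniform signs $\epsilon_z$. Given $\xi$, each sum is sub-Gaussian with variance factor $V=\sum_z\xi_zW_z^2$, so the expected maximum is at most $\sqrt{2VM\ln2}$. Now apply Jensen's inequality.
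\end{proof}

\section{Separated pairs of edges}\label{sec:sep}

In this section $p\gg n^{-\alpha}$. Let $f,g$ be distinct edges of a graph $J$. Let $N(J,f,g)$ be the maximum, over all proper colorings of $G$, of the number of embeddings of $J$ in which $f$ and $g$ receive the same color. We say that $f$ and $g$ are \emph{separated in $J$} if $\E N(J,f,g)=o(\Phi(J))$. Adjacent edges are trivially separated. Our goal is the following.

\begin{prop}\label{prop:sep}
Let $S\subseteq J$. Suppose that $\delta(X)\ge2-\alpha$ for every $X\subseteq J$ that has minimum degree at least $2$ and is not contained in $S$. Then any two edges of $J$ that are not both in $S$ are separated.
\end{prop}

\subsection{Doubling and deleting}

The \emph{double of $J$ over $A$} consists of two copies of $J$ glued along $A$.

\begin{lemma}\label{lem:double}
Let $A$ be closed in $J$, with $g\in E(A)$ and $f\notin E(A)$. If the two copies $f^1,f^2$ of $f$ are separated in the double $J'$ of $J$ over $A$, then $f$ and $g$ are separated in $J$.
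\end{lemma}

\begin{proof}
Take a coloring attaining $N(J,f,g)$. For an embedding $\psi$ of $A$, let $t(\psi)$ count its extensions to $J$ in which $f$ has the color of $g$. Two such extensions either overlap or form an embedding of $J'$ in which $f^1$ and $f^2$ have equal colors. As $\Phi(J')=\Phi(J)^2/\Phi(A)$, Lemma~\ref{lem:pairs} gives $\E\sum_\psi t(\psi)^2=o(\Phi(J)^2/\Phi(A))$. By Cauchy--Schwarz,
\[
\E\sum_\psi t(\psi)\le\Big(\Phi(A)\,\E\sum_\psi t(\psi)^2\Big)^{1/2}=o(\Phi(J)).\qedhere
\]
\end{proof}

Below, $J-h$ is obtained by deleting the edge $h$ and keeping its ends.

\begin{lemma}\label{lem:delete}
Let $f,g,h$ be distinct edges of $J$, with $h$ closed in $J$. If $f$ and $g$ are separated in $J-h$, then they are separated in $J$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,1)$ and let $k=v(J)$. Give each vertex of $G$ a uniformly random \emph{type} in $V(J)$ and \emph{mark} each pair of vertices with probability $\tau$, all independently. An embedding of $J$ or $J-h$ is \emph{tidy} if it sends each $x$ to a vertex of type $x$ and sends $f$ and $g$ to marked pairs. Define $N'$ like $N(J,f,g)$, but counting only tidy embeddings. Then
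\[
\E N(J,f,g)\le k^k\tau^{-2}\,\E N'.
\]

Reveal the types, the marks, and all of $G$ except the pairs of type $h$. For a pair $z$ of type $h$, let $\xi_z$ indicate that $z\in E(G)$, and let $W_z$ count the tidy embeddings $\varphi$ of $J-h$ with $\varphi(h)=z$. Let $M$ be the number of marked edges of type $f$ or $g$. For each assignment $\sigma$ of signs to these edges, put
\[
w^\sigma_z=\sum_\varphi\sigma(\varphi(f))\,\sigma(\varphi(g)),
\]
where $\varphi$ runs over the embeddings counted by $W_z$.

Consider any outcome $G$ and any proper coloring of it. Give the colors independent uniform signs, and let $\sigma$ be the induced assignment. The mean of $w_z^\sigma$ is the number of these $\varphi$ in which $f$ and $g$ have the same color. Therefore
\[
N'\le p\,N(J-h,f,g)+\max_\sigma\sum_zw_z^\sigma(\xi_z-p).
\]
The first term has expectation $o(\Phi(J))$. By Lemma~\ref{lem:max} and Cauchy--Schwarz, the second has expectation at most $3(\E M\cdot p\,\E\sum_zW_z^2)^{1/2}$.

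Clearly $\E M\le\tau n^2p$. Moreover, $p\,\E\sum_zW_z^2$ is the expected number of pairs of tidy embeddings of $J$ that agree on $h$. If such a pair does not overlap, it uses four distinct marked edges. So by Lemma~\ref{lem:pairs} this expectation is at most $(\tau^4+o(1))\Phi(J)^2/(n^2p)$. Altogether,
\[
\E N(J,f,g)\le\big(3k^k\tau^{1/2}+o(1)\big)\Phi(J),
\]
and $\tau$ was arbitrary.
\end{proof}

\subsection{Chains}

Call an edge \emph{loose} if one of its ends has degree one in some hull of that edge. A closed edge is its own hull, so it is loose.

\begin{lemma}\label{lem:chain}
If $f$ is loose and is not an edge of $\cl(g)$, then $f$ and $g$ are separated in $J$.
\end{lemma}

\begin{proof}
Let $A=\cl(g)$, let $B$ be a hull of $f=xy$ in which $y$ has degree one, and let $Q=A\cap B$. Put $C=B-y$ if $y\notin V(A)$, and $C=Q$ otherwise. In both cases $Q\subseteq C$, the graph $C$ is closed in $B$, and $C$ contains exactly one end of $f$ (recall that $A$ is induced).

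For $k\ge2$ a power of two, form $P_k$ from copies $J^1,\dots,J^k$ of $J$ by gluing $J^i$ to $J^{i+1}$ along $A$ for odd $i$ and along $B$ for even $i$. Superscripts indicate the copy. All copies contain $Q$, and $B^1\cap B^k=Q$. By Lemma~\ref{lem:closed}, each $B^i$ is closed in $P_k$.

We claim that $B^1\cup B^k$ is closed in $P_k$ if $k$ is large. Suppose instead that $Y\supseteq B^1\cup B^k$ has $\delta(Y)<2\delta(B)-\delta(Q)$. Put $Y_i=Y\cap(J^1\cup\dots\cup J^i)$. Then $\delta(Y_1)\ge\delta(B)$ and
\[
\delta(Y_i)-\delta(Y_{i-1})=\delta(Y\cap J^i)-\delta(Y\cap J^i\cap J^{i-1})\ge0.
\]
Since $A$ is strictly closed, for even $i$ this increment is at least a positive constant unless $Y\cap J^i\subseteq A^i$. The sum of the increments is bounded independently of $k$. So for large $k$ some even $i<k$ has $Y\cap J^i\subseteq A^i$, and hence $Y\cap B^i=Q$. Now $Y$ is the union of $Y_i\supseteq B^1$ and $Y\cap(J^{i+1}\cup\dots\cup J^k)\supseteq B^k$, which intersect in $Q$. Thus $\delta(Y)\ge2\delta(B)-\delta(Q)$, a contradiction.

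It follows that $B^1\cup C^k$ is closed in $P_k$. It contains $f^1$ and exactly one end of $f^k$, so in the double over it the two copies of $f^k$ are adjacent. By Lemma~\ref{lem:double}, $f^1$ and $f^k$ are separated in $P_k$. Finally, $P_{2i}$ is the double of $P_i$ over $B^i$, and $P_2$ is the double of $J$ over $A$. Repeated use of Lemma~\ref{lem:double} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Suppose that an edge $h$ has a hull $X\not\subseteq S$. If $d(h)<2-\alpha$, then $X$ has a vertex of degree at most one, and by minimality of $\delta(X)$ this vertex is an end of $h$. If $d(h)=2-\alpha$, then $h$ is closed. In either case $h$ is loose.

Let $f\notin E(S)$ and $g\ne f$. Then $f$ is loose, so by Lemma~\ref{lem:chain} we may assume that $f$ lies in $\cl(g)$. Then $g$ is loose too, and we may assume that $g$ lies in $\cl(f)$. Hence $d(f)=d(g)$. If this value were below $2-\alpha$, we could delete from $\cl(g)$ an end of $g$ of degree one and obtain $d(f)<d(g)$. So $f$ and $g$ are both closed.

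Let $J'=J^1\cup J^2$ be the double of $J$ over $g$. The edges $f^1,f^2,g$ are closed in $J'$. Suppose that $X\subseteq J'-g$ contains $f^1$ and $f^2$, and put $X^i=X\cap J^i$. If $X$ contains at most one end of $g$, then $\delta(X)\ge2(2-\alpha)-1$. If it contains both, then $\delta(X^i)=\delta(X^i\cup g)+\alpha\ge2$, and so $\delta(X)\ge2$. In both cases $\delta(X)>2-\alpha$.

Thus, in $J'-g$, the closed edge $f^2$ does not lie in $\cl(f^1)$. By Lemma~\ref{lem:chain}, $f^1$ and $f^2$ are separated in $J'-g$. By Lemma~\ref{lem:delete} they are separated in $J'$, and Lemma~\ref{lem:double} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Take $\alpha=1/\rho(S,H)$ and $p\gg n^{-\alpha}$. The empty graph is closed in $S$. By Lemma~\ref{lem:pairs} and Chebyshev's inequality, $S$ has $(1+o(1))\Phi(S)$ embeddings with high probability.

Fix a $2$-labeling of $S$, and put $J=S\oplus H$ and $\mu=\Phi(J)/\Phi(S)$. As $\alpha\le1/m_2(H)$, the labeled edge is closed in $H$, and so $S$ is closed in $J$. Let $x(\psi)$ count the extensions to $J$ of an embedding $\psi$ of $S$. Lemma~\ref{lem:pairs} gives
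\[
\E\sum_\psi(x(\psi)-\mu)^2=o(\mu^2\Phi(S)).
\]
So with high probability all but $o(\Phi(S))$ embeddings $\psi$ have $x(\psi)\ge\mu/2$.

Given a coloring, call an embedding of $J$ \emph{good} if each edge outside $S$ receives a color that no other edge of $J$ receives. By Proposition~\ref{prop:sep} and Markov's inequality, with high probability every proper coloring leaves only $o(\mu\Phi(S))$ embeddings that are not good. Then all but $o(\Phi(S))$ embeddings of $S$ have a good extension.

There are only $2e(S)$ labelings. Hence, with high probability, for every proper coloring some $\psi$ has a good extension for all labelings. The graph $\psi(S)$ contains a rainbow copy of $F$, whose labeled edge determines a labeling of $S$. A good extension for this labeling contains a rainbow $F\oplus H$.

For the last assertion, assume the hypotheses of~\eqref{eq:old}, and now take $\alpha=\beta(H,S)$ and $\nu=1/m_2(H)<1$. Since $\alpha$ is a weighted mean of $1/m_2(S)$ and $\nu$, we have $1/m_2(S)<\alpha<\nu$. As $S$ is $2$-balanced, each of its subgraphs with an edge has $\delta\ge\delta(S)=2-\nu>1$. In particular $m(S)<1/\alpha$. Each $Y\subseteq H$ with an edge satisfies
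\[
\delta(Y)\ge2-\alpha+(\nu-\alpha)(e(Y)-1).
\]
Let $X$ be as in the definition of $\rho(S,H)$. It has at least two edges outside $S$. If it contains at most one labeled vertex, then $\delta(X)\ge\delta(X\cap H)>2-\alpha$. Otherwise we add the labeled edge, which does not increase $\delta$, and obtain
\[
\delta(X)\ge2-\nu+2(\nu-\alpha)>2-\alpha.
\]
Hence $\rho(S,H)<1/\alpha$.\qed

\section{Layers, tiles and clusters}\label{sec:tiles}

\subsection{Layers and gaps}

We begin with two deterministic lemmas. For disjoint vertex sets $Y$ and $W$, we write $e(Y)$ for the number of edges inside $Y$ and $e(Y,W)$ for the number between $Y$ and $W$.

\begin{lemma}\label{lem:layers}
Let $0<b'<b$ and $D=\lceil 2bb'/(b-b')\rceil$. The vertices of any graph $U$ with $m(U)\le b'$ can be partitioned into \emph{layers} $L_1,L_2,\dots$ such that each $U[L_i]$ has maximum degree at most $D$ and
\[
e(Y)+e(Y,L_{i+1}\cup L_{i+2}\cup\cdots)\le b|Y|\quad\text{for all }Y\subseteq L_i.
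\]
\end{lemma}

\begin{proof}
The set $W$ of vertices of degree above $D$ has $|W|<2b'v(U)/D$. Let $W'\supseteq W$ be maximal subject to $e(W')\ge b(|W'|-|W|)$. Since $e(W')\le b'|W'|$, we get $|W'|\le b|W|/(b-b')<v(U)$. By maximality, the nonempty set $L_1=V(U)\setminus W'$ has the required properties. Continue with $U[W']$.
\end{proof}

A rooted forest has \emph{at most $r$ levels} if every vertex is at distance less than $r$ from its root. Call an interval $[a,b]\subset(0,\infty)$ an \emph{$r$-gap} if the following holds for every such forest $Z$ and all weights $w\colon V(Z)\to\{0,1,2,\dots\}$:
\[
\text{if }e(Y)+w(Y)\le b|Y|\text{ for all }Y\subseteq V(Z),\quad\text{then }e(Z)+w(V(Z))\le a\,v(Z).
\]
A forest with one level has no edges, so every such interval without integers is a $1$-gap.

\begin{lemma}\label{lem:gap}
For each $r\ge1$, every irrational $x>0$ lies in the interior of an $r$-gap.
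\end{lemma}

\begin{proof}
We use induction, the case $r=1$ being clear. Let $x$ lie in the interior of an $(r-1)$-gap $[a,b]$, and put $s=2b/(b-x)$. Choose $a\le a'<x<b'\le(x+b)/2$ so that $[a',b']$ contains no fraction with denominator at most $s$. We show that $[a',b']$ is an $r$-gap.

It suffices to consider a tree $Z$ with weights satisfying the hypothesis for $b'$. Let $Y$ be a maximal set that contains the root and satisfies $e(Y)+w(Y)\ge b(|Y|-1)$. Then $b(|Y|-1)\le b'|Y|$, so $|Y|\le s$, and therefore $e(Y)+w(Y)\le a'|Y|$. The forest $Z-Y$ has at most $r-1$ levels. Increase the weight of each of its vertices by its number of neighbors in $Y$. By maximality of $Y$, the new weights satisfy the hypothesis for $b$. Hence
\[
e(Z)+w(V(Z))\le a'|Y|+a(v(Z)-|Y|)\le a'v(Z).\qedhere
\]
\end{proof}

\subsection{Components formed by copies of $F$}\label{sec:comp}

For the rest of Section~\ref{sec:tiles}, $F$ is $2$-balanced, $I\subset(1,m_2(F))$ is a closed interval, and $H$ contains a cycle and has $\rho:=\rho^*(F,H)\in I$. Note that $F$ has minimum degree at least $2$, and that $H$ contains no copy of $F$, as $m_2(H)\le\rho$. We take $\alpha=1/\rho$ and fix $\eta=\eta(F,I)>0$ with $\theta\ge\eta$ and $\alpha\ge1/m_2(F)+\eta$.

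A graph is \emph{$F$-connected} if it is the union of a sequence of copies of $F$ in which each copy after the first shares an edge with an earlier one. If $K$ is $F$-connected and $Y\subseteq K$ has an edge, then
\begin{equation}\label{eq:K}
\delta(Y)\ge\delta(K)+\eta\big(e(K)-e(Y)\big).
\end{equation}
For $K=F$ this holds because $F$ is $2$-balanced. In general, add the copies of $F$ to $Y$ one at a time, each sharing an edge with the current graph, and use~\eqref{eq:mod}. Taking $Y$ to be an edge gives $\delta(K)\le2-\eta e(K)$.

The maximal $F$-connected subgraphs of a graph are its \emph{$F$-components}. They are edge-disjoint and can be colored with disjoint palettes, so every minimal $S$ with $S\rb F$ is $F$-connected. Also, $\rho(S,H)$ does not increase when $S$ is replaced by a subgraph. The bound on $\delta(K)$, applied with slightly smaller $\alpha$ and $\eta$, shows that only finitely many $F$-connected graphs have $m(S)\le\rho+\eps$ when $\eps$ is small. So the infimum $\rho$ is attained by an $F$-connected graph $S^*$. By Theorem~\ref{thm:upper}, to show that $H$ is not exceptional we need only prove the $0$-statement.

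Let $G=G(n,p)$ with $p\ll n^{-\alpha}$. By the first moment method, for any constant $L$, with high probability
\begin{equation}\label{eq:small}
\delta(Y)>0\quad\text{for all }Y\subseteq G\text{ with }1\le v(Y)\le L.
\end{equation}
We assume this for a sufficiently large $L$, which may depend on $H$. Then every $F$-component of $G$ has $\delta>0$ and fewer than $2/\eta$ edges. Indeed, otherwise it would contain an $F$-connected graph with $\delta\le0$ and at most $2/\eta+e(F)$ edges.

Let $\K$ be the finite family of $F$-connected graphs $K$ with $K\rb F$ and $\delta(K)>0$. If $\K$ is empty, then $G$ can be properly colored with no rainbow $F$, and $H$ is not exceptional. So we assume that $\K\neq\emptyset$ and put $\lambda=\max_{K\in\K}\delta(K)$.

\subsection{Tiles}

We now choose a subgraph $R\subseteq H$ and define \emph{tiles} and their \emph{far} edges. Let $u_1u_2$ be the labeled edge of $H$.

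\smallskip\noindent\emph{Case 1: $\rho=m_2(H)$.} Let $R$ be a minimal subgraph of $H$ with $v(R)\ge3$ and $d_2(R)=\rho$. A tile is a copy of $R$, and all its edges are far.

\smallskip\noindent\emph{Case 2: $\rho>m_2(H)$.} Here every subgraph of $H$ that properly contains an edge has $\delta>2-\alpha$. Call a subgraph of $H$ \emph{admissible} if it properly contains $u_1u_2$ and all its unlabeled vertices have degree at least $2$ in it. Admissible graphs contain cycles.

Take $S\in\K$ with $\delta(S)=\lambda$. By~\eqref{eq:K} we have $m(S)<\rho\le\rho(S,H)$. So some $X$ as in the definition of $\rho(S,H)$ has $\delta(X)\le2-\alpha$. It is not contained in $H$, so it contains an edge of $S$, and~\eqref{eq:K} gives $\delta(X\cup S)\le2-\alpha$. Moreover, $X\cup S=S\oplus R'$ for an admissible $R'$.

Among the admissible graphs with the smallest $\delta$, let $R$ be minimal under inclusion, and put $\kappa=\delta(R)-(2-\alpha)>0$. We have just seen that $\lambda+\kappa\le2-\alpha$. On the other hand, $\delta(S^*)+\kappa=\delta(S^*\oplus R)\ge2-\alpha$. So $\delta(S^*)\ge\lambda$, whence $S^*\in\K$ and
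\begin{equation}\label{eq:kappa}
\lambda+\kappa=2-\alpha.
\end{equation}
Let $j=\lfloor\kappa/\theta\rfloor\le2/\eta$. An edge of $R$ other than $u_1u_2$ is \emph{near} if one of its ends is at distance less than $j$ from $\{u_1,u_2\}$ in $R$, and \emph{far} otherwise. A tile is a union $K\cup R$ of a copy of some $K\in\K$ and a copy of $R$ whose labeled edge lies in $K$. The two copies may share further vertices and edges. The far edges of the tile are those of its copy of $R$.

\smallskip
We have $\rho=d_2(R)$ in Case 1, and $\rho=d_2(S\oplus R)$ with $e(S)<2/\eta$ in Case 2. Hence, for fixed $F$ and $I$,
\begin{equation}\label{eq:finite}
\text{an upper bound on $v(R)$ leaves only finitely many possible values of $\rho$.}
\end{equation}

\begin{lemma}\label{lem:tile}
Every tile $X$ has $\delta(X)\le2-\alpha$. If $Y\subsetneq X$ properly contains a far edge, then $\delta(Y)>\delta(X)$.
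\end{lemma}

\begin{proof}
In Case 1 this follows from the minimality of $R$. In Case 2, we first show that $\delta(R')>\delta(R)$ for each $R'\subsetneq R$ containing $u_1u_2$ and a far edge $f$. Repeatedly delete unlabeled vertices of degree at most one from $R'$. If the result is admissible, the claim follows from the choice of $R$. Otherwise $R'$ is a forest. If $f$ is in the component of $u_1u_2$, this component has at least $j+1$ further edges, and
\[
\delta(R')\ge2-\alpha+(j+1)\theta>\delta(R).
\]
If it is not, then $\delta(R')\ge2(2-\alpha)>\delta(R)$ by~\eqref{eq:kappa}.

Now let $X=K\cup R$. Since $\delta(K\cap R)\ge2-\alpha$, we have $\delta(X)\le\lambda+\kappa=2-\alpha$. If $Y$ has no edge of $K$, then it is a subgraph of $R$ up to isolated vertices, so $\delta(Y)>2-\alpha$. Otherwise~\eqref{eq:K} and the previous paragraph give
\[
\delta(Y)\ge\delta(Y\cup K)\ge\delta(Y\cup K\cup R)=\delta(X).
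\]
The first inequality is strict unless $K\subseteq Y$, and the second is strict unless $R\subseteq Y\cup K$. As $Y\ne X$, one of them is strict.
\end{proof}

\begin{lemma}\label{lem:few}
At most $8/\eta^2$ edges of a tile $X\subseteq G$ lie in $F$-components of $G$.
\end{lemma}

\begin{proof}
Add to $X$, one at a time, the $F$-components that share an edge with $X$ but are not contained in it. Each lowers $\delta$ by at least $\eta$, by~\eqref{eq:K}, so by~\eqref{eq:small} there are at most $2/\eta$ of them. Since $R$ has no copy of $F$, an $F$-component inside $X$ can occur only in Case 2, and it must use one of the at most $2/\eta$ edges of $K$. Each component has at most $2/\eta$ edges.
\end{proof}

\subsection{Clusters}

Link two tiles in $G$ if some edge is far in both. A \emph{cluster} is a connected class of this relation, and we use the same word for the union of its tiles. The far edges of a cluster are those of its tiles. Distinct clusters have no far edge in common.

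\begin{lemma}\label{lem:cluster}
For each fixed $b'>\rho$, with high probability every cluster $U$ has $m(U)\le b'$.
\end{lemma}

\begin{proof}
Starting from any $Y\subseteq U$ that contains a far edge of $U$, we can build $U$ by adding tiles one at a time. We choose each new tile so that it has a far edge in the current graph and is not contained in that graph. Call a step \emph{regular} if the new tile meets the current graph in that edge only. By Lemma~\ref{lem:tile}, no step increases $\delta$, and an irregular step lowers it by at least a constant $\gamma>0$. In particular, $\delta(Y)\ge\delta(U)$.

We claim that with high probability every cluster has $\delta(U)\ge0$. If $\delta(U)<0$, run the process from a single tile, and stop as soon as $\delta<0$ or $\lceil\log n\rceil$ tiles have been used. The resulting graph has $k$ tiles, say, and hence at least $k$ edges. It has $\delta\le2$ and was built with at most $2/\gamma+1$ irregular steps.

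There are at most $C^k$ isomorphism types of such graphs, for a constant $C$. To see this, make each regularly added tile a child of an earlier tile containing its edge of attachment. This gives one of at most $4^k$ unlabeled rooted forests. For each node there are $O(1)$ choices for the tile and the way it is glued to its parent. For the boundedly many irregular steps there are $k^{O(1)}$ choices of vertex identifications.

Writing $\zeta=pn^\alpha=o(1)$, the probability that $G$ contains one of the graphs at which the process can stop is at most
\[
\sum_{k\ge1}(C\zeta)^k+n^2(C\zeta)^{\lceil\log n\rceil}=o(1).
\]
This proves the claim.

Adding a far edge to an arbitrary $Y\subseteq U$ raises $\delta$ by at most $2$, so $\delta(Y)\ge-2$. Thus $e(Y)\le\rho(v(Y)+2)\le b'v(Y)$ if $v(Y)\ge2\rho/(b'-\rho)$. Smaller subgraphs are covered by~\eqref{eq:small}.
\end{proof}

We can now construct the coloring.

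\begin{prop}\label{prop:lower}
Suppose that $I$ lies in the interior of an $r$-gap $[a,b]$. There is $\eps=\eps(F,I,a,b)>0$ such that $H$ is not exceptional if
\begin{enumerate}[label=(\roman*)]
\item $v(R)\ge1/\eps$, and
\item there is a rooted forest $Z\subseteq R$ with at most $r$ levels such that all but at most $\eps v(R)$ near edges lie in $Z$ or meet $\{u_1,u_2\}$.
\end{enumerate}
\end{prop}

In Case 1 there are no near edges, so (ii) holds automatically.

\begin{proof}
Fix $b'$ with $\max I<b'<b$. By Lemma~\ref{lem:cluster}, we may partition each cluster into layers as in Lemma~\ref{lem:layers}, where $D$ depends only on $b$ and $b'$. Color $G$ as follows, using disjoint palettes throughout.
\begin{enumerate}[label=(\arabic*)]
\item Color each $F$-component properly, with no rainbow $F$ if this is possible.
\item In each cluster, take the far edges that lie inside a layer and in no $F$-component. They form a graph of maximum degree at most $D$. Color them properly with $2D$ colors.
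\item Give every remaining edge its own color.
\end{enumerate}
This is a well-defined proper coloring.

Suppose that it has a rainbow $F\oplus H$. The copy of $F$ lies in an $F$-component that belongs to $\K$. So the rainbow copy of $R\subseteq H$ is part of a tile, and we consider the layers of the cluster of this tile.

Extend $Z$ by isolated vertices so that it spans $R$. Give each vertex of $R$ a weight equal to its number of $R$-neighbors in later layers. By Lemma~\ref{lem:layers}, the part of $Z$ in any one layer satisfies the hypothesis in the definition of an $r$-gap. Summing over the layers, at most $a\,v(R)$ edges of $R$ lie in $Z$ or join different layers.

All other edges of $R$ lie inside layers. In Case 2, at most $2D$ of them meet $\{u_1,u_2\}$, and at most $\eps v(R)$ further ones are near. The rest are far. Of these, at most $8/\eta^2$ lie in $F$-components, by Lemma~\ref{lem:few}. The remaining ones were colored in step (2), so there are at most $2D$ of them, because $R$ is rainbow. Since $\delta(R)\le4$, we obtain
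\[
\rho\,(v(R)-4)\le e(R)\le(a+\eps)v(R)+4D+8/\eta^2.
\]
As $\rho\ge\min I>a$, this contradicts (i) when $\eps$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Since $I$ contains no integer, it lies in the interior of a $1$-gap. Let $\eps$ be given by Proposition~\ref{prop:lower}. It suffices to show that $v(R)\ge1/\eps$ and that there are at most $\eps v(R)$ near edges. Recall that $j\le2/\eta$.

For (a), note that $R$ contains a cycle, so $v(R)\ge g_0$. In Case 2, let $n_i$ be the number of vertices at distance $i$ from $\{u_1,u_2\}$ in $R$, and let $s=\lfloor g_0/2\rfloor-2$. The vertices within distance $s$ induce a tree. Unlabeled vertices have degree at least $2$ in $R$, so $n_1\le\dots\le n_s$. For large $g_0$, the number of near edges is therefore
\[
n_1+\dots+n_j\le jv(R)/s\le\eps v(R).
\]

For (b), there are at most $2\Delta^{j+1}$ near edges. So both requirements hold once $v(R)$ exceeds a constant depending on $F$, $I$ and $\Delta$. By~\eqref{eq:finite}, the other graphs $H$ give only finitely many values of $\rho$, and we let $E_\Delta$ be the set of these values.\qed

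\section{Book graphs}\label{sec:books}

Consider a properly colored $K_{2,k}$ with classes $\{x,y\}$ and $\{z_1,\dots,z_k\}$. Each path $xz_iy$ shares a color with at most two other such paths, so some $\lceil k/3\rceil$ of them form a rainbow graph. This is the argument by which $B_{3t-2}\rb B_t$ is proved in~\cite{A}. Books are $2$-balanced with $2$-density $2$. Hence, if $1<m_2(H)<2$, Theorem~\ref{thm:upper} gives $\rho^*(B_t,H)<1/\beta(H,B_{3t-2})<2$.

\begin{proof}[Proof of Theorem~\ref{thm:books}]
(a) Let $I\subset(2-\frac2{3t},2)$ be a closed interval and let $\rho\in I$. Then
\[
\delta(B_{3t-2})=3t-\alpha(6t-3)>\alpha,
\]
so $B_{3t-2}\in\K$ and $\lambda>\alpha$. In Case 2, \eqref{eq:kappa} gives $\kappa<2\theta$. Thus $j\le1$, and every near edge meets $\{u_1,u_2\}$. By Proposition~\ref{prop:lower} with $r=1$, and by~\eqref{eq:finite}, the set $\mathcal E_t\cap I$ is finite.

(b) For $F=K_3$ we have $\lambda\ge\delta(K_3)=3\theta$, so in Case 2 we have $\kappa<1$ and $j<1/\theta$. Take a breadth-first search forest of $R$ rooted at $u_1$ and $u_2$. Suppose that some near edge is not in this forest. Together with $u_1u_2$ and the paths from its two ends to the roots, it forms an admissible graph $R'$ with $s\le2j$ unlabeled edges and $s-1$ unlabeled vertices. Then
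\[
\kappa\le\delta(R')-(2-\alpha)=s\theta-1\le2\kappa-1,
\]
contrary to $\kappa<1$. So the near edges lie in a rooted forest with at most $j+1$ levels.

Let $\rho_0\in(1,2)$ be irrational, and fix an integer $r>\rho_0/(\rho_0-1)+1$. By Lemma~\ref{lem:gap}, a small closed interval $I$ around $\rho_0$ lies in the interior of an $r$-gap. As $1/\theta=\rho/(\rho-1)$, we may also assume that $j+1\le r$ for $\rho\in I$. Proposition~\ref{prop:lower} and~\eqref{eq:finite} show that $\mathcal E_1\cap I$ is finite. The closure of $\mathcal E_1$ thus consists of rational numbers, and so it contains no interval.

(c) Let $s\ge2$ and let $H=K_{2,s}$, with vertices named as above and labeled edge $xz_1$. Let $T$ be obtained from $K_{2,3s+1}$ by adding two vertices $w,w'$, each joined to $x$ and $z_1$. Then $K_3\oplus H\subseteq T$. A subgraph of $T$ with minimum degree at least $2$ either lies in the book on $\{x,z_1,w,w'\}$, or contains $x$ and $y$ and satisfies $e\le2v-4$. It follows that
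\[
m(T)=2-\frac4{3s+5}<2-\frac1{s+1}=\rho^*(K_3,H).
\]
The graph $T$ appears in $G(n,p)$ with high probability when $p\gg n^{-1/m(T)}$. So $H$ is exceptional once we show that $T\rb K_3\oplus H$.

Let $c$ be a proper coloring of $T$. By symmetry between $w$ and $w'$, we may assume that $c(xw)\ne c(yz_1)$. Then $xz_1$, $yz_1$, $xw$ and $z_1w$ have four distinct colors. On the paths $xz_iy$ with $i\ge2$, only $c(yz_1)$ and $c(z_1w)$ can reappear at $x$, and only $c(xz_1)$, $c(xw)$ and $c(z_1w)$ can reappear at $y$. So at least $3s-5$ of these paths avoid all four colors. Among them, $\lceil(3s-5)/3\rceil=s-1$ form a rainbow graph, and they complete a rainbow $K_3\oplus H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Let $k\ge6$ and $\alpha=(2k-2)/(3k+2)\ge1/2$, so that $\delta(K_3\oplus H)=2-\alpha$. If an induced subgraph $Y\subseteq H$ sends $q$ edges to the rest of $H$, then
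\[
\delta(Y)=\frac{5v(Y)+(k-1)q}{3k+2}.
\]
Suppose that $Y\ne H$ contains a cycle. By cyclic $5$-edge-connectivity, either $q\ge5$, or the other vertices induce a forest and $q\ge k-v(Y)+2$. In both cases $\delta(Y)\ge5k/(3k+2)=\delta(H)$.

Now let $X\subseteq K_3\oplus H$ have minimum degree at least $2$ and differ from the attached triangle. If $X\subseteq H$, then $\delta(X)\ge\delta(H)\ge2-\alpha$. Otherwise $X\cup K_3=K_3\oplus R'$ for an admissible $R'$, and $\delta(X)\ge\delta(K_3\oplus R')\ge\delta(K_3\oplus H)$. Hence
\[
\rho^*(K_3,H)=\frac{3k+2}{2k-2}.
\]
These values are distinct and tend to $3/2$. By Theorem~\ref{thm:books}(a), only finitely many of them belong to $\mathcal E_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
P.~Ara\'ujo, T.~Martins, L.~Mattos, W.~Mendon\c{c}a, L.~Moreira, and G.~O. Mota.
On the anti-Ramsey threshold for non-balanced graphs.
\emph{Electron. J. Combin.}, 31(1):P1.70, 2024. arXiv:2201.05106.

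\bibitem{BCMP}
G.~F. Barros, B.~P. Cavalar, G.~O. Mota, and O.~Parczyk.
Anti-Ramsey threshold of cycles. arXiv:2006.02079.

\bibitem{BHHLM}
N.~Behague, R.~Hancock, J.~Hyde, S.~Letzter, and N.~Morrison.
Thresholds for constrained Ramsey and anti-Ramsey problems. arXiv:2401.06881.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CKMM}
M.~Collares, Y.~Kohayakawa, C.~G. Moreira, and G.~O. Mota.
The threshold for the constrained Ramsey property. arXiv:2207.05201.

\bibitem{CL}
D.~Conlon and J.~Lee.
Finite reflection groups and graph norms.
\emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{J}
O.~Janzer.
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. arXiv:2006.01062.

\bibitem{JS}
O.~Janzer and B.~Sudakov.
On the Tur\'an number of the hypercube. arXiv:2211.02015.

\bibitem{KKM14}
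Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota.
On an anti-Ramsey threshold for random graphs.
\emph{European J. Combin.}, 40:26--41, 2014.

\bibitem{KKM18}
Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota.
On an anti-Ramsey threshold for sparse graphs with one triangle.
\emph{J. Graph Theory}, 87(2):176--187, 2018.

\bibitem{KMPS}
Y.~Kohayakawa, G.~O. Mota, O.~Parczyk, and J.~Schnitzer.
The anti-Ramsey threshold of complete graphs.
\emph{Discrete Math.}, 346(5):113343, 2023.

\bibitem{Ku}
E.~Kuperwasser.
On the anti-Ramsey threshold. arXiv:2501.03439.

\bibitem{NPSS}
R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, and A.~Steger.
An algorithmic framework for obtaining lower bounds for random Ramsey problems.
\emph{J. Combin. Theory Ser. B}, 124:1--38, 2017.

\bibitem{RT}
V.~R\"odl and Z.~Tuza.
Rainbow subgraphs in properly edge-colored graphs.
\emph{Random Structures Algorithms}, 3(2):175--182, 1992.

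\bibitem{SS}
S.~Shelah and J.~Spencer.
Zero-one laws for sparse random graphs.
\emph{J. Amer. Math. Soc.}, 1(1):97--115, 1988.

\end{thebibliography}
\end{document}
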